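\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\numberwithin{equation}{section}

\title{Prescribed Color Patterns in Tight Hamilton Cycles near the Dirac Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng proved that a collection of $n$-vertex $k$-graphs with minimum codegree at least $(1/2+\alpha)n$ contains a tight Hamilton cycle in every color pattern, and asked whether $\alpha n$ can be replaced by a constant. We show that it can be replaced by a polylogarithmic term for graphs and $3$-graphs, and by $\sqrt n(\log n)^9$ for every fixed $k\ge4$. The proof uses no random reservoir. We split the vertices into $O(\log n)$ classes, find a walk that visits each class the correct number of times, and resample its vertices until they are distinct.
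\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. We study a colored hypergraph version of this statement, with a degree condition very close to $n/2$.

The \emph{minimum codegree} $\delta_{k-1}(H)$ of a $k$-uniform hypergraph ($k$-graph) $H$ is the smallest number of edges containing a given set of $k-1$ vertices. A \emph{tight Hamilton cycle} arranges all the vertices around a circle so that any $k$ consecutive ones form an edge. Katona and Kierstead~\cite{KK} conjectured that $\delta_{k-1}(H)\ge\lfloor (n-k+3)/2\rfloor$ forces such a cycle, and showed that this would be optimal. R\"odl, Ruci\'nski and Szemer\'edi proved the conjecture asymptotically~\cite{RRS}, and exactly for $k=3$ and large $n$~\cite{RRS3}. A proof for all $k$ and large $n$ has been announced by Letzter, Lang, Ranganathan and Sanhueza-Matamala; see~\cite[Section~1]{Zhang}.

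For a collection $\mathcal H=\{H_1,\dots,H_m\}$ of $k$-graphs on the same vertex set, not necessarily distinct, put $\delta_{k-1}(\mathcal H):=\min_i\delta_{k-1}(H_i)$. We refer to the indices as colors.

\subsection{Transversal thresholds}
A cycle is \emph{transversal} if its edges can be assigned to distinct members of $\mathcal H$ containing them. Joos and Kim~\cite{JK} showed that $n$ graphs of minimum degree at least $n/2$ have a transversal Hamilton cycle. For $k\ge3$, Cheng, Han, Wang, Wang and Yang~\cite{CHWWY} obtained a transversal tight Hamilton cycle from minimum codegree $(1/2+\alpha)n$, where $\alpha>0$ is fixed.

\subsection{Pattern thresholds}
In the pattern problem, the color of each edge of the cycle is specified beforehand. Bowtell, Morris, Pehova and Staden~\cite{BMPS} proved that minimum degree $(1/2+\alpha)n$ gives every pattern in a graph collection. They recorded an example of Gupta, Hamann, Parczyk and Sgueglia showing that $n/2$ is not enough, and asked for the exact bound. Deng~\cite[Theorem~1.1]{Deng} extended their theorem to tight Hamilton cycles for all $k\ge3$, again with a fixed $\alpha>0$, and asked whether $n/2+C_k$ suffices for some constant $C_k$. We know of no earlier bound better than $n/2+o(n)$ for any $k\ge2$.

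\subsection{Main results}
Define
\[
D_k(n):=\begin{cases}(\log n)^{32},& k\in\{2,3\},\\ \sqrt n\,(\log n)^{9},& k\ge4.\end{cases}
\]

\begin{theorem}\label{thm:main}
For each $k\ge2$ there is $n_0$ with the following property. Let $n\ge n_0$, and let $\mathcal H=\{H_1,\dots,H_m\}$ be a collection of $k$-graphs on $[n]$ with
\[
\delta_{k-1}(\mathcal H)\ge n/2+D_k(n).
\]
Then every map $\chi:[n]\to[m]$ is realised by a tight Hamilton cycle $e_1\cdots e_n$, in the sense that $e_i\in H_{\chi(i)}$ for all $i$.
\end{theorem}

This strengthens the Hamilton cycle theorems of~\cite{BMPS,CHWWY,Deng}. Together with the lower bound of~\cite{KK}, it determines the pattern threshold for graphs and $3$-graphs up to an additive polylogarithmic term. We do not reach the constant term asked for in~\cite{Deng}, and we have not optimised the powers of $\log n$.

Passing to the sequence $(H_{\chi(1)},\dots,H_{\chi(n)})$ reduces Theorem~\ref{thm:main} to its ordered form.

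\begin{theorem}\label{thm:ordered}
Let $k\ge2$ and let $n$ be sufficiently large. If $H_1,\dots,H_n$ are $k$-graphs on $V=[n]$, each of minimum codegree at least $n/2+D_k(n)$, then there is a tight Hamilton cycle $e_1\cdots e_n$ with $e_i\in H_i$ for all $i$.
\end{theorem}

The proofs in~\cite{BMPS,Deng} rely on random subsets inheriting the degree condition. Sampling perturbs degrees by about $\sqrt n$, which destroys a polylogarithmic margin. We use the margin only after deleting fewer than $D_k(n)$ vertices.

\subsection{Organisation}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} states three lemmas and derives Theorem~\ref{thm:ordered} from them. The first two are proved in Sections~\ref{sec:connect} and~\ref{sec:swap}, and the third in Sections~\ref{sec:template} and~\ref{sec:cover}. Section~\ref{sec:remarks} discusses what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

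Fix $k$, $n$ and $H_1,\dots,H_n$ as in Theorem~\ref{thm:ordered}, and read the indices of the $H_t$ modulo $n$. Implicit constants depend only on $k$, and we ignore rounding where it has no effect. Put
\[
\La:=\log n,\qquad D:=D_k(n),\qquad B:=D/\La^7 .
\]
Thus $B\ge\La^{25}$ and $D=o(n)$.

We treat $H_t$ as a subset of $V^k$ consisting of all orderings of its edges \emph{and all tuples with a repeated entry}. The extra tuples are harmless, because the final cycle has distinct vertices. For $\mathbf x\in V^{k-1}$, let $N_t(\mathbf x):=\{z:(\mathbf x,z)\in H_t\}$. Then
\begin{equation}\label{eq:deg}
|N_t(\mathbf x)|\ge n/2+D .
\end{equation}
A vertex of $N_t(\mathbf x)$ may be inserted anywhere in $\mathbf x$ to give a member of $H_t$. Any two such neighborhoods share at least $2D$ vertices.

Integers are called \emph{positions}. A sequence $(x_j)_{j\in K}$ of vertices, indexed by an interval $K\subseteq\Z$, is a \emph{walk} if $(x_{t-k+1},\dots,x_t)\in H_t$ whenever $[t-k+1,t]\subseteq K$. A \emph{path} is a walk with distinct entries. A \emph{block} is an interval of $k-1$ positions.

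An \emph{$X$-choice} selects uniformly at random one set from a list of at least $X$ pairwise disjoint vertex sets, each of size at most $2k$. The list may depend on earlier choices.

We use Hall's theorem, the max-flow min-cut theorem, and K\"onig's theorem that a bipartite multigraph of maximum degree at most $s$ decomposes into $s$ matchings. We also need the following standard forms of the Chernoff bound.

\begin{lemma}\label{lem:chernoff}
Let $0<\eps\le1$, let $Y_1,\dots,Y_m$ be random variables in $[0,L]$, and put $Y=\sum_iY_i$.
\begin{enumerate}[$(i)$]
\item If $\E[Y_i\mid Y_1,\dots,Y_{i-1}]\le a_i$ for constants $a_i$, then for $t>0$,
\[
\Pr\Bigl(Y\ge(1+\eps)\sum_ia_i+t\Bigr)\le e^{-\eps t/(2L)}.
\]
\item If the $Y_i$ are independent, then $\Pr(Y\le(1-\eps)\E Y)\le e^{-\eps^2\E Y/(2L)}$.
\end{enumerate}
\end{lemma}

Part $(i)$ follows from Markov's inequality and $\E e^{\lambda Y/L}\le\exp((e^\lambda-1)\sum_ia_i/L)$ with $\lambda=\eps/2$.

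\section{Proof of the main results}\label{sec:proof}

\subsection{Main lemmas}
The first lemma joins two given ends, with many options at every step.

\begin{lemma}[Connecting]\label{lem:connect}
There is $c=c(k)>0$ such that the following holds, with $\ell:=4$ if $k\le3$ and $\ell:=n/(cD)$ if $k\ge4$. Let $K$ be an interval with $\ell\le|K|\le cD$, and let vertices be assigned to the blocks immediately before and after $K$. Let $F\subseteq V$ satisfy $|F|\le cD$. Then the vertices for $K$ can be selected by at most $|K|$ successive $cD$-choices so that, for every outcome, they are distinct, avoid $F$, and form a walk together with the two blocks.
\end{lemma}

A partition of $V$ into \emph{classes} $V_1,\dots,V_d$ is \emph{tame} if $d\le4^{k+2}\La$ and, for every $z>0$, the classes of size less than $z$ cover at most $4^{k+2}z$ vertices. A class is \emph{large} if it has at least $B\La^5$ vertices, and \emph{small} otherwise. The second lemma gives a short path that can trade vertices between the large classes.

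\begin{lemma}[Swap path]\label{lem:swap}
For every tame partition there are a path $(x_j)_{j\in[a]}$ with vertex set $R$, a tree $T$ whose nodes are the large classes, and a set of pairs $(j,v)\in[k,a-k+1]\times(V\setminus R)$, called \emph{links}, with the following properties.
\begin{enumerate}[$(i)$]
\item We have $a=O(B\La^5)$. The set $R$ contains all small classes and $O(|V_i|/\La)$ vertices of each large class $V_i$.
\item Different links have different positions $j$ and different \emph{spare vertices} $v$. \emph{Switching} any set of links, that is, replacing $x_j$ by $v$ for each of them, gives a path.
\item For every ordered pair $(V_i,V_{i'})$ of classes adjacent in $T$, at least $B\La^2$ links $(j,v)$ have $x_j\in V_i$ and $v\in V_{i'}$.
\end{enumerate}
\end{lemma}

The third lemma supplies a template for the rest of the cycle. The template may repeat vertices, but most of its entries can be replaced bijectively by any suitable set with the same class counts.

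\begin{lemma}[Cover]\label{lem:cover}
There is a tame partition $V_1,\dots,V_d$ with the following property. Let $R\subseteq V$ have size $a\le D/2$, contain all small classes, and contain at most $|V_i|/\sqrt\La$ vertices of each large class $V_i$. Put $U:=V\setminus R$ and $I:=[a+1,n]$. Then there are
\begin{itemize}
\item a sequence $(w_j)_{j\in I}$ in $U$ and a set $\Gamma\subseteq I$ of size $O(\La^9)$,
\item numbers $h_j\ge0$ with $\sum_{j\in I}h_j=O(\La^4)$, and
\item a family $\mathcal Q$ of $O(n)$ probability distributions on $U$, with all atoms at most $\La^{-5}$,
\end{itemize}
such that the following hold.
\begin{enumerate}[$(i)$]
\item $\sum_i\bigl||\{j\in I:w_j\in V_i\}|-|U\cap V_i|\bigr|=O(\La)$.
\item Each vertex occurs $O(\La^4)$ times in $(w_j)$, and $O(\La^4)$ blocks carry a repeated vertex.
\item Let $\mathcal K$ be a family of at most $\La^{10}$ disjoint intervals in $I\setminus\Gamma$, each of length at least $2k$. Let $J$ be their union with the first and last block of each interval removed. Let $\partial J$ consist of the positions of $J$ within distance $k^2$ of $\Z\setminus J$. Suppose that $A\subseteq V$ satisfies $|A\cap V_i|=|\{j\in J:w_j\in V_i\}|$ for all $i$, and that
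\begin{equation}\label{eq:hyp}
|U\setminus A|\le B\La^2,\qquad \sum_{j\in\partial J}h_j\le\La^{-1},\qquad q(U\setminus A)\le\La^{-1/2}\quad(q\in\mathcal Q).
\end{equation}
Then the entries $w_j$, $j\in J$, can be replaced by the vertices of $A$, each used once, so that every interval of $\mathcal K$ carries a walk.
\end{enumerate}
\end{lemma}

\subsection{Proof outline}
We put the swap path on $[1,a]$ and the template on $[a+1,n]$. We cut the template around $\Gamma$ and bridge the gaps by Lemma~\ref{lem:connect}. This leaves an error of at most $B$ in the class counts, which the links correct. Lemma~\ref{lem:cover}$(iii)$ then completes the cycle.

Several ingredients come from earlier work. The template is built from a variant of Deng's balanced extensions~\cite{Deng}, which in turn build on~\cite{CK,GGJKO}. The links are swaps of the kind used in~\cite{Deng,RRRSS}. Reducing a spanning problem to class counts, and correcting these by transfers between classes, follows the lattice approach of Keevash and Mycroft~\cite{KM} and Han~\cite{Han}.

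\subsection{Proof of Theorem~\ref{thm:ordered}}
\begin{proof}
Take the partition from Lemma~\ref{lem:cover} and apply Lemma~\ref{lem:swap} to it. Since $a=O(D/\La^2)$, the resulting set $R$ is as required in Lemma~\ref{lem:cover}. We obtain $(w_j)$, $\Gamma$, $(h_j)$ and $\mathcal Q$.

\emph{Cutting.} Delete from $I$ all positions within distance $\ell$ of $\Gamma\cup\{a+1,n\}$. Of the $O(\La^9)$ maximal intervals that remain, keep those of length at least $3\La^{15}$. In each of them we choose a starting block among the first $\La^{15}$ positions and a final block among the last $\La^{15}$ positions, one block at a time.

By Lemma~\ref{lem:cover}$(ii)$, each vertex appears in $O(\La^4)$ blocks. So at each step we can greedily find $\La^{10}$ candidate blocks whose entries are all distinct and avoid the entries of the blocks already chosen. We select one by a $\La^{10}$-choice. Let $\mathcal K$ consist of the intervals running from a starting block to the corresponding final block, inclusive. Define $J$ and $\partial J$ as in Lemma~\ref{lem:cover}$(iii)$. A given position lies in $\partial J$ with probability $O(\La^{-10})$. By Markov's inequality, $\sum_{j\in\partial J}h_j\le\La^{-1}$ with probability $1-o(1)$.

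\emph{Connecting.} Call the maximal intervals of $I\setminus\bigcup\mathcal K$ \emph{gaps}. Each has length at least $\ell$, and their total length is
\begin{equation}\label{eq:gaps}
O\bigl(\La^9(\ell+\La^{15})\bigr)=o(B).
\end{equation}
Indeed, the left side is $O(\La^{24})$ for $k\le3$. For $k\ge4$ it is $O(\sqrt n)$, while $B=\sqrt n\La^2$.

Each gap is flanked by chosen blocks or by ends of the swap path, where position $n+j$ is identified with $j$. Fill the gaps in turn by Lemma~\ref{lem:connect}, avoiding $R$ and all vertices chosen so far. The positions of $I\setminus J$ now hold distinct vertices, forming a set $Z\subseteq U$ of size $o(B)$.

\emph{Switching.} Put $n_i:=|Z\cap V_i|+|\{j\in J:w_j\in V_i\}|$. Then $\sum_in_i=|U|$, and $n_i=0$ for small classes. Lemma~\ref{lem:cover}$(i)$ gives $\sum_i\bigl|n_i-|U\cap V_i|\bigr|\le B$.

Switching a link releases a vertex of one class from the swap path and takes in a vertex of an adjacent class of $T$. Since $T$ is a tree, we can leave exactly $n_i$ vertices of each $V_i$ off the swap path by making at most $B$ switches along each edge of $T$. For each switch, at least $B\La^2/2$ links of the required type are unswitched and have spare vertex outside $Z$. We select one uniformly at random, which is a $(B\La^2/2)$-choice of a spare vertex.

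Let $Z'$ be the set of spare vertices used, and let $A$ consist of the vertices outside $Z$ and outside the new swap path. Then $A$ has the class counts required in Lemma~\ref{lem:cover}$(iii)$, and $U\setminus A=Z\cup Z'$ has size $O(B\La)$.

\emph{Covering.} Fix $q\in\mathcal Q$. The set selected by an $X$-choice has $q$-mass $O(\La^{-5})$, and the conditional expectation of this mass is at most $1/X$. Over all our choices, these bounds on the expectations sum to at most
\[
\frac{O(\La^9)}{\La^{10}}+\frac B{cD}+\frac{dB}{B\La^2/2}=O(1/\La).
\]
By Lemma~\ref{lem:chernoff}$(i)$ and a union bound, with probability $1-o(1)$ we have $q(Z\cup Z')\le\La^{-1/2}$ for all $q\in\mathcal Q$. Thus some outcome satisfies~\eqref{eq:hyp}, and Lemma~\ref{lem:cover}$(iii)$ places $A$ on $J$.

Every vertex now occupies exactly one position. Any $k$ cyclically consecutive positions lie in $[1,a]$, in a member of $\mathcal K$, or in a gap together with its two flanking blocks. Hence the edge ending at position $t$ belongs to $H_t$ for every $t$.
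\end{proof}

\section{Connecting}\label{sec:connect}

\subsection{Graphs and 3-graphs}
For $k=3$, the point is that a common neighbor lets us reach any prescribed vertex in two steps. From either end we can therefore reach more than half of all ordered pairs.

\begin{proof}[Proof of Lemma~\ref{lem:connect} for $k\le3$]
Extend the left block one new vertex at a time, avoiding $F$, until one position (if $k=2$) or four positions (if $k=3$) remain. Each step has at least $n/2$ options. It suffices to fill the remaining positions with distinct vertices outside an arbitrary set $F'$ of size at most $D/2$. Indeed, for small $c$, repeated use of this statement gives $cD$ disjoint fillings that avoid $F$ and the vertices already selected. For $k=2$ the statement is immediate from~\eqref{eq:deg}.

Let $k=3$. We seek a walk $x_1x_2\,y\,u\,v\,y'\,z_1z_2$, with $x_1,x_2,z_1,z_2$ given. Relabel its six colors as $1,\dots,6$. For $u,v\in V$, the sets
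\begin{align*}
Y(u)&:=\bigl(N_1(x_1,x_2)\cap N_2(x_2,u)\bigr)\setminus(F'\cup\{u\}),\\
Y'(v)&:=\bigl(N_5(v,z_1)\cap N_6(z_1,z_2)\bigr)\setminus(F'\cup\{v\})
\end{align*}
have size at least $D$. Since $2n\cdot2^{-D}<1$, some bipartition of $V$ has its first part meeting every $Y(u)$ and its second part meeting every $Y'(v)$. Fix $y(u)\in Y(u)$ in the first part and $y'(v)\in Y'(v)$ in the second.

Put $n':=|V\setminus F'|$. Each of the conditions $v\in N_3(y(u),u)$ and $u\in N_4(v,y'(v))$ holds for at least $n'(n+D)/2$ pairs $(u,v)\in(V\setminus F')^2$. So both hold for at least $n'D$ pairs. At most $3n$ pairs have $u=v$, $v=y(u)$ or $u=y'(v)$. Any other pair satisfying both conditions gives the filling $y(u),u,v,y'(v)$.
\end{proof}

\subsection{Higher uniformities}
Here we grow a family of robustly reachable tuples, in the spirit of the cascades of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}. Its density increases at a rate linear in $D/n$.

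\begin{proof}[Proof of Lemma~\ref{lem:connect} for $k\ge4$]
Relabel so that $K=[1,g]$. Put $\alpha:=D/n$, $\kappa:=2^{-k}/(3k)$ and $\tau:=\kappa\alpha/(16k)$. Let $S_{k-1}$ be the set of tuples $(x_1,\dots,x_{k-1})$ that extend the left block to a walk. For $t\ge k$, let $S_t$ consist of the tuples $(\mathbf s,z)\in V^{k-2}\times V$ for which at least $\tau n$ vertices $x$ satisfy
\[
(x,\mathbf s)\in S_{t-1}\quad\text{and}\quad(x,\mathbf s,z)\in H_t.
\]
Write $\sigma_t:=|S_t|/n^{k-1}$. By~\eqref{eq:deg}, $\sigma_{k-1}\ge2^{-(k-1)}$.

Fix $t$ and $\mathbf s$. Let $\lambda$ be the proportion of $x$ with $(x,\mathbf s)\in S_{t-1}$, and $\rho$ the proportion of $z$ with $(\mathbf s,z)\in S_t$. If $\lambda\ge1/2$, then $\rho=1$ by~\eqref{eq:deg}. In general, counting the pairs $(x,z)$ as above gives $\lambda(1/2+\alpha)\le\rho\lambda+\tau$. So $\rho\ge1/2+\alpha-\tau/\lambda$ when $\lambda>0$. It follows that
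\begin{equation}\label{eq:growth}
\rho\ge\lambda+\alpha/2\ \text{ if }\kappa\le\lambda\le1-\kappa,\qquad\text{and}\qquad\rho\ge\lambda-4\tau\ \text{ always}.
\end{equation}
For the second bound, note that $\rho\ge1/4$ if $4\tau\le\lambda<\kappa$.

\begin{claim}
If $2^{-k}\le\sigma_t\le1-2^{-k}$, then $\sigma_{t+k-1}\ge\sigma_t+\kappa\alpha/4$.
\end{claim}
\begin{proof}
Suppose not. Average the nonnegative quantity $\rho-\lambda+4\tau$ over $\mathbf s$ and sum over the steps $t+1,\dots,t+k-1$. The result is $\sigma_{t+k-1}-\sigma_t+4(k-1)\tau\le\kappa\alpha/2$. By~\eqref{eq:growth}, at each of these steps at most a $\kappa$-fraction of the $\mathbf s$ have $\kappa\le\lambda\le1-\kappa$, and $\E_{\mathbf s}|\rho-\lambda|=o(1)$.

Take independent uniform vertices $x_{t-k+2},\dots,x_{t+k-1}$, and let $\iota_r$ indicate that $(x_{r-k+2},\dots,x_r)\in S_r$. At each step $r$,
\[
\Pr(\iota_{r-1}\ne\iota_r)=\E_{\mathbf s}[\lambda(1-\rho)+\rho(1-\lambda)]\le\E_{\mathbf s}\bigl[2\lambda(1-\lambda)+|\rho-\lambda|\bigr]\le3\kappa.
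\]
Hence $\Pr(\iota_t\ne\iota_{t+k-1})<2^{-k}$. But these two indicators are independent, so this probability is at least $\min\{\sigma_t,1-\sigma_t\}\ge2^{-k}$, a contradiction.
\end{proof}

Thus $\sigma_t>1-2^{-k}$ for some $t=O(1/\alpha)$. If $(\mathbf s,z)\notin S_r$, then~\eqref{eq:deg} gives at least $n/2$ vertices $x$ with $(x,\mathbf s)\notin S_{r-1}$. A tuple missing from $S_{t+k-1}$ would therefore force $\sigma_t\le1-2^{-(k-1)}$. So $S_{t+k-1}=V^{k-1}$, and the same holds at all later times.

For small $c$, the right block now lies in $S_{g+k-1}$. Choose $x_g,x_{g-1},\dots,x_1$ in this order, using the definition of the sets $S_r$. At each step there are at least $\tau n-2cD\ge cD$ new options outside $F$. The procedure ends with a member of $S_{k-1}$, so it produces the required walk.
\end{proof}

\section{Swap absorption}\label{sec:swap}

We create each link directly at the end of the current path, without using the connecting lemma.

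\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Call a class \emph{protected} if it has fewer than $B\La^6$ vertices. Call a vertex \emph{fresh} if it is in no protected class and has not yet been selected in any role. We shall select $O(B\La^5)$ vertices in all, so only $O(B\La^6)=o(D)$ vertices ever fail to be fresh.

Start with $k-1$ fresh vertices. Given the current path $x_1\cdots x_t$, an unselected vertex $u$, and a set $X$ of at least $n/2$ vertices, we perform the following operation. Select $u$, and then fresh vertices
\[
y\in N_{t+1}(x_{t-k+2},\dots,x_t)\cap N_{t+2}(x_{t-k+3},\dots,x_t,u),\qquad
v\in N_{t+2}(x_{t-k+3},\dots,x_t,y)\cap X.
\]
These exist by~\eqref{eq:deg}, and both $x_1\cdots x_tyu$ and $x_1\cdots x_tyv$ are paths. Extend the two paths by the same $k-1$ fresh vertices, each taken from the intersection of two neighborhoods. Position $t+2$ may now hold either $u$ or $v$. No edge contains two such positions, so these decisions are independent of each other.

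First apply the operation with $X=V$ to every vertex $u$ of a small class, and keep $u$.

Next we build $T$, starting from the edgeless forest on the large classes. While the forest is disconnected, some component covers at most $n/2$ vertices. Let $X$ be the set of vertices outside this component, and let $V_i$ be one of its classes. Apply the operation $2dB\La^2$ times with $u\in V_i$. At least $2B\La^2$ of the resulting vertices $v$ lie in a single class $V_{i'}$, which is unprotected and hence large. Add $V_iV_{i'}$ to the forest. In half of these $2B\La^2$ positions keep $u$ and make $v$ spare, and in the other half do the opposite. In the remaining positions keep $u$ and create no link.

The first phase uses $O(B\La^5)$ operations and the second uses $O(d^2B\La^2)=O(B\La^4)$. A protected large class supplies only vertices $u$ of the second phase, and an unprotected class supplies $O(B\La^5)$ vertices. In both cases this is $O(|V_i|/\La)$. In particular, an unselected vertex $u$ is always available.
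\end{proof}

\section{Balanced templates}\label{sec:template}

In this section we construct the objects in Lemma~\ref{lem:cover} and verify $(i)$ and $(ii)$. Put
\[
M:=2k^2,\qquad\beta:=\frac{4^{-k}}2,\qquad\gamma_0:=\frac{\beta^3}{2\cdot10^4},\qquad\gamma:=\frac{\beta\gamma_0}{6M\cdot5^k},\qquad\theta:=\La^{-5}.
\]
Fix $\eta>0$ sufficiently small in terms of $k$, and then $\eps>0$ sufficiently small in terms of $\eta$ and $k$.

\subsection{Balanced extensions}
A \emph{kernel} on a set $U$ is a function $P:U^k\to[0,\infty)$ whose sums over the first coordinate, and over the last coordinate, all equal $1$. We obtain kernels from flows, so that their bounds do not depend on the margin in~\eqref{eq:deg}.

\begin{lemma}\label{lem:flow}
Let $G\subseteq U\times U$, and let $f,g:U\to[0,\infty)$ have the same total $W>0$. Suppose that every row of $G$ has $g$-weight at least $W/2$ and every column has $f$-weight at least $W/2$. Then some nonnegative matrix $p$ supported on $G$ has row sums $f$, column sums $g$, and $p(x,z)\le4f(x)g(z)/W$.
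\end{lemma}
\begin{proof}
Assume $W=1$. By the max-flow min-cut theorem, it suffices to show that the capacities $4f(x)g(z)$ on $G\cap(X\times Y)$ sum to at least $\xi+\zeta-1$, where $\xi=f(X)$ and $\zeta=g(Y)$. We may assume $\xi+\zeta>1$ and, by symmetry, $\xi\le\zeta$. The sum is at least $4\xi(\zeta-1/2)$. If $\xi\ge1/2$, this is at least $2\zeta-1\ge\xi+\zeta-1$. Otherwise it is at least $2\xi(\zeta-1/2)=\xi+\zeta-1+(1-2\xi)(1-\zeta)$.
\end{proof}

Apply the lemma with $f=g=1$ to $\{(x,z):(x,\mathbf s,z)\in H_t\}$ for every $\mathbf s\in V^{k-2}$. This gives kernels $P_t^0\le4/n$ on $V$, supported on $H_t$.

\subsection{The classes}
A \emph{context} at position $j$ is an assignment $\mathbf c\in V^{2k-2}$ to the positions $j'$ with $0<|j'-j|<k$. Placing a vertex $v$ at $j$ determines the arguments of $P_j^0,\dots,P^0_{j+k-1}$. We say that $v$ \emph{fits} $(j,\mathbf c)$ if $n^k\prod_{t=j}^{j+k-1}P^0_t\ge1/2$. In that case $v$ forms a walk with $\mathbf c$.

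For fixed $j$ and $v$, the quantity $n^k\prod_tP^0_t$ is at most $4^k$. Its average over $\mathbf c$ is $1$, by the kernel identities. So $v$ fits at least a $\beta$-fraction of the contexts at $j$.

Let $\Omega$ be the set of pairs $(j,\mathbf c)$ with $j\in[n]$ divisible by $M$. A triple $(u,v,z)\in V^3$ is \emph{poor} if fewer than $\gamma_0|\Omega|$ members of $\Omega$ are fitted by all of $u,v,z$. Given a partition, two vertices $u,v$ of a class $V_i$ are \emph{close} if $(u,v,z)$ is poor for at most half of the $z\in V_i$. This relation is symmetric.

\begin{lemma}\label{lem:classes}
There is a tame partition in which every vertex is close to at least $19/20$ of its class.
\end{lemma}
\begin{proof}
We use dependent random choice~\cite{FS}. Let $Y\ne\emptyset$ be the set of vertices not yet in a class. For uniform $\omega\in\Omega$, let $Y_\omega$ consist of the vertices of $Y$ that fit $\omega$, and let $b_\omega$ count the poor triples in $Y_\omega^3$. Then $\E|Y_\omega|^3\ge\beta^3|Y|^3$ and $\E b_\omega\le\gamma_0|Y|^3$. So some $\omega$ has $|Y_\omega|^3-10^4b_\omega\ge\beta^3|Y|^3/2$.

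Remove from $Y_\omega$ the vertices that begin more than $|Y_\omega|^2/100$ of these poor triples. There are at most $|Y_\omega|/100$ of them. The remaining set $Y'$ has size at least $\beta|Y|/3$, and each of its vertices begins at most $|Y'|^2/40$ poor triples in $Y'$. So $Y'$ has the required closeness property, and we make it the next class.

The process stops after at most $3\La/\beta+1$ steps. When a class of size less than $z$ is first produced, $|Y|<3z/\beta$. Hence the partition is tame.
\end{proof}

This is the partition for Lemma~\ref{lem:cover}. From now on, let $R$, $a$, $U$ and $I$ be as in that lemma.

\subsection{A random sequence on $U$}
Fix $t$ and $\mathbf s\in U^{k-2}$, and put
\[
f(x):=1-\tfrac12\sum_{z\in U}P^0_t(x,\mathbf s,z),\qquad g(z):=1-\tfrac12\sum_{x\in U}P^0_t(x,\mathbf s,z).
\]
These functions on $U$ have equal totals and take values in $[1/2,1/2+2a/n]$. With either weighting, a neighborhood has weight at least $(n/2+D-a)/2\ge n/4$ in $U$. Its complement has weight at most $(n/2-D)(1/2+2a/n)\le n/4$. So Lemma~\ref{lem:flow} applies. Adding the resulting matrices to $P^0_t/2$ gives a kernel $P_t$ on $U$, supported on $H_t$.

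Divide $I$ into $\La^4$ intervals of nearly equal length, called \emph{segments}. Call $t$ \emph{artificial} if it lies outside $I$ or in the first block of a segment. For artificial $t$, redefine $P_t$ to be the constant $1/|U|$. For every $t$ we then have
\begin{equation}\label{eq:kernel}
P^0_t/4\le P_t\le5/n\qquad\text{on }U^k.
\end{equation}

Let $\mu$ be the law of the random sequence $(w_j)_{j\in\Z}$ in which the entries up to position $a$ are independent and uniform in $U$, and each later entry $w_t$ is drawn from $P_t(w_{t-k+1},\dots,w_{t-1},\cdot)$. By induction, every block is uniformly distributed on $U^{k-1}$. The restrictions to different segments are independent.

A single sample from $\mu$ need not have accurate class counts, so we splice several samples. A \emph{test of size $b$} is a family $(\varphi_j)_{j\in I}$ of functions $U^\Z\to[0,1]$ such that $\E_\mu\varphi_j\le b$ and $\varphi_j$ depends only on the entries within distance $k^2$ of $j$.

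\begin{lemma}\label{lem:splice}
For any family of at most $n^3$ tests, there are a sequence $w\in U^\Z$ satisfying Lemma~\ref{lem:cover}$(i)$ and a set $\Gamma_0\subseteq I$ of size $O(\La^4)$ with the following properties.
\begin{enumerate}[$(i)$]
\item If $t\in I\setminus\Gamma_0$, then $t$ is not artificial and $P_t(w_{t-k+1},\dots,w_t)>0$.
\item Each of the tests, of size $b$ say, satisfies
\[
\sum_{j\in I}\varphi_j(w)\le(1+\eps)\sum_{j\in I}\E_\mu\varphi_j+O(bn/\La+\La^4).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At an additive cost of $O(\La^4)$, we may assume that $\varphi_j=0$ whenever $j$ is within distance $k^2$ of an end of a segment.

Condition on the entries before position $j-k^2$. By~\eqref{eq:kernel}, the next block takes any given value with probability at most $5^k$ times its unconditional probability. By the Markov property, $\varphi_j$ then has conditional expectation at most $5^kb$. Apply Lemma~\ref{lem:chernoff}$(i)$ to each residue class modulo $2k^2+1$. With probability $1-O(n^{-20})$, the sum of the $\varphi_j$ over a given segment is at most some $L=O(bn/\La^4+\La)$.

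For an interval $K\subseteq I$, the sums over its intersections with the segments are independent. Truncating them at $L$ and applying Lemma~\ref{lem:chernoff}$(i)$ again, we find that with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:good}
\sum_{j\in K}\varphi_j\le(1+\eps)\sum_{j\in K}\E_\mu\varphi_j+O(bn/\La^3+\La^2)
\end{equation}
for all tests and all intervals $K$. Let $\mathcal G$ be the set of sequences in $U^I$ that have positive probability and satisfy all these inequalities. Let $\mathbf y\in\mathbb R^d$ be the expected vector of class counts on $I$, conditioned on $\mathcal G$. Since $|I|=|U|$, it is within $\ell_1$-distance $1$ of $(|U\cap V_i|)_i$.

We now use iterated rounding in the style of Beck and Fiala~\cite{BF}. We maintain a partition of $I$ into intervals, each equipped with a distribution on $\mathcal G$, such that the expected class counts on these intervals sum to $\mathbf y$. Initially the only interval is $I$. An interval is \emph{decided} if its distribution is a point mass.

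Keep the decided intervals fixed, and suppose that there are $r$ others. Their feasible distributions form a nonempty polytope given by nonnegativity and $r+d$ equations. A vertex of this polytope has at most $r+d$ nonzero coordinates, so it leaves at most $d$ intervals undecided. Move to such a vertex, halve each undecided interval of length greater than one, give both halves its distribution, and repeat.

After $O(\La)$ rounds there are $O(d\La)=O(\La^2)$ intervals, all decided except for at most $d$ singletons. Decide those arbitrarily. On each interval let $w$ agree with the selected member of $\mathcal G$, and extend $w$ arbitrarily outside $I$. Its class counts are within $\ell_1$-distance $2d$ of $\mathbf y$.

Let $\Gamma_0$ consist of the artificial positions of $I$ and the first $k-1$ positions of each interval. This gives $(i)$. For $(ii)$, sum~\eqref{eq:good} over the intervals, and bound by $1$ each of the $O(\La^2)$ terms within distance $k^2$ of their ends.
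\end{proof}

\subsection{Resampling}
Given $w\in U^\Z$ and a position $j$ with $w_j\in V_i$, define a distribution $p_j$ on $U\cap V_i$ as follows. The mass $p_j(v)$ is proportional to $\prod_{t=j}^{j+k-1}P_t$, evaluated with $v$ in place of $w_j$. If all these products vanish, let $p_j$ be the point mass at $w_j$. Under $\mu$, this is the conditional law of $w_j$ given its class and all other entries. Hence resampling $w_j$ from $p_j$, a step of the Glauber dynamics, preserves $\mu$.

Order the residues modulo $M$ by listing first those congruent to $1$ modulo $k$, then those congruent to $2$, and so on, with the residue $0$ last. A position has \emph{stage} $\sigma\in[M]$ if its residue is the $\sigma$th in this order. For $J\subseteq I$, let $J_\sigma$ be the set of its positions of stage $\sigma$.

The \emph{$J$-process} starts from $w$ and, for $\sigma=1,\dots,M$, resamples the positions of $J_\sigma$ independently. We write $\Pr_J$ and $\E_J$ for this process. From now on, $p_j$ and the context of $j$ refer to the moment when $j$ is resampled. The process never changes the class of an entry. If the initial sequence has law $\mu$, then so does the sequence at every later moment.

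A \emph{parent} of $j\in J$ is a position of $J$ that has an earlier stage and lies at distance less than $k$ from $j$. \emph{Ancestors} are obtained by iterating this relation. Along a chain of parents the residue modulo $k$, taken in $[k]$, strictly decreases. So all ancestors of $j$ lie within distance $(k-1)^2$, and we have the following facts.
\begin{enumerate}[(R1)]
\item Each position has fewer than $M$ ancestors, at most one in each stage. It is an ancestor of fewer than $M$ positions.
\item Given $w$, the outcomes at the ancestors of $j$ determine $p_j$ and the context of $j$. The law of these outcomes depends only on $w$ and $J$ at distance less than $k^2$ from $j$.
\item Given $w$, the outcomes at the ancestors of $j$ are independent of the family of outcomes at the ancestors of all $j'$ with $|j'-j|\ge M$.
\end{enumerate}

Define
\[
h_j:=\max_{J\ni j}\ \E_J\bigl[\max_vp_j(v)\bigr],
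\]
a function of the initial sequence. Write $\mu(\mathbf c,v)$ for the probability of seeing $v$ at $j$ with context $\mathbf c$. By~\eqref{eq:kernel}, it is at most $|U|^{-(k-1)}(5/n)^k$. For fixed $J$, invariance of $\mu$ gives
\[
\E_\mu\E_J\bigl[\max_vp_j(v)\bigr]=\sum_{\mathbf c\in U^{2k-2}}\sum_{i=1}^d\max_{v\in V_i}\mu(\mathbf c,v)\le\frac{5^kd}n.
\]
By (R2), the maximum defining $h_j$ is over at most $2^M$ functions. So $\E_\mu h_j=O(\La/n)$. Invariance also gives $\E_\mu\E_Jp_j(v)=1/|U|$ for each $v\in U$.

Let $u,v$ be close vertices of a large class $V_i$. A position $j\in J_M$ with $w_j\in V_i$ is a \emph{hit} for $u,v$ if both vertices fit its context, and a \emph{miss} otherwise. By~\eqref{eq:kernel},
\begin{equation}\label{eq:hit}
p_j(u)\ge\frac{\beta}{5^k|V_i|}\ge\frac\gamma{|V_i|}\qquad\text{if $j$ is a hit and $u\in U$.}
\end{equation}

At least $|V_i|/3$ vertices $z\in U\cap V_i$ are such that $(u,v,z)$ is not poor. Since $a=o(n)$, for each of them at least $\gamma_0n^{2k-1}/(2M)$ pairs $(j,\mathbf c)$ with $j\in I_M$ and $\mathbf c\in U^{2k-2}$ are fitted by $u$, $v$ and $z$. Each such pair has $\mu(\mathbf c,z)\ge\beta n^{-(2k-1)}$, by~\eqref{eq:kernel}. So the $I$-process started from $\mu$ has at least $\gamma|V_i|$ hits in expectation. Its expected number of misses is therefore at most $(1/M-\gamma)|V_i|+1$.

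\subsection{The template}
Apply Lemma~\ref{lem:splice} to the following tests.
\begin{enumerate}[(a)]
\item The indicator of $w_j=v$ for each $v\in U$, and the indicator that the block starting at $j$ carries a repeated vertex. These have size $O(1/n)$.
\item The functions $h_j$, of size $O(\La/n)$.
\item For each $v\in U$ and $\sigma\in[M]$, the function $\theta^{-1}\E_I\min\{p_j(v),\theta\}$ for $j\in I_\sigma$, and $0$ for other $j$. This has size $1/(\theta|U|)$.
\item For each close pair in a large class $V_i$, the probability that $j$ is a miss in the $I$-process. This has size $|V_i|/|U|$.
\end{enumerate}
Fix the resulting sequence $w$ for the rest of the paper. Lemma~\ref{lem:cover}$(i)$ holds, (a) gives Lemma~\ref{lem:cover}$(ii)$, and (b) gives $\sum_jh_j=O(\La^4)$. From (c) and (d) we obtain
\begin{equation}\label{eq:ideal}
\sum_{j\in I_\sigma}\E_I\min\{p_j(v),\theta\}\le\frac{1+2\eps}M,\qquad
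\E_I[\text{number of misses}]\le(1+2\eps)\Bigl(\frac1M-\gamma\Bigr)|V_i|.
\end{equation}
Finally, set
\[
\Gamma:=\Gamma_0\cup\bigl\{j\in I:h_j>\tfrac12(\eps/M)^M\theta\bigr\},\qquad
\mathcal Q:=\{\E_Jp_j:\ j\in J\subseteq I,\ j\notin\Gamma\}.
\]
Then $|\Gamma|=O(\La^9)$ and $|\mathcal Q|\le2^Mn$. Every atom of a member $\E_Jp_j$ of $\mathcal Q$ is at most $h_j\le\theta$.

\section{Exact cover}\label{sec:cover}

It remains to prove Lemma~\ref{lem:cover}$(iii)$. Let $\mathcal K$, $J$ and $A$ be as there. We imitate the first $M-1$ stages of the $J$-process by an injective procedure, and fill the last stage by Hall's theorem.

If $j\in J$, then $[j-k+1,j+k-1]$ lies in an interval of $\mathcal K$ and so avoids $\Gamma_0$. The $k$ kernels involving $j$ are therefore supported on the corresponding $H_t$, and are positive on $w$. Replacing an entry by a vertex of positive $p_j$-mass keeps them positive. Thus every interval of $\mathcal K$ carries a walk throughout.

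For $j\in J\setminus\partial J$, the $I$-process and the $J$-process give the same law to $p_j$ and its context. Moreover $\sum_{j\in\partial J}h_j=o(1)$, and $|\partial J|=O(\La^{10})=o(|V_i|)$ for large classes. So~\eqref{eq:ideal} gives
\begin{equation}\label{eq:idealJ}
\sum_{j\in J_\sigma}\E_J\min\{p_j(v),\theta\}\le\frac{1+3\eps}M,\qquad
\E_J[\text{number of misses}]\le(1+3\eps)\Bigl(\frac1M-\gamma\Bigr)|V_i|.
\end{equation}

\subsection{Admissible choices}
We first make sure that no position runs short of options. For $j\in J$, put
\[
\Phi_j:=\theta^{-1}\max_vp_j(v)+\eps^{-1}p_j(U\setminus A).
\]
The definition of $\Gamma$ and~\eqref{eq:hyp} give $\E_J\Phi_j\le(\eps/M)^M$.

Suppose that the outcomes before stage $\sigma$ are given, and let $j\in J_\sigma$. Call $v\in A\cap U$ \emph{admissible} for $j$ if $p_j(v)>0$ and the following holds for every $j'$ of which $j$ is an ancestor: conditioning further on the outcome $v$ at $j$ multiplies the conditional expectation of $\Phi_{j'}$ by at most $M/\eps$. By Markov's inequality and (R1), this last requirement excludes $p_j$-mass at most $\eps$.

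Each position has at most one ancestor in each stage. Hence, if all earlier outcomes were admissible, then $\Phi_j\le1$ when the turn of $j$ comes. In that case
\begin{equation}\label{eq:adm}
\max_vp_j(v)\le\theta,\quad\text{and the admissible vertices have $p_j$-mass at least }1-2\eps.
\end{equation}
Both $p_j$ and its admissible set are determined by the outcomes within distance $M$ of $j$. So there are only $n^{O(1)}$ possibilities for them.

\subsection{The first $M-1$ stages}
Put $\rho:=(1+\eta)/M$, $G:=\La^3$ and $s:=C\La$, where $C$ is a sufficiently large constant. Independently place each vertex of $A\cap U$ into the \emph{cell} $X_{\sigma,g}$ with probability $\rho/G$, for $\sigma\in[M-1]$ and $g\in[G]$. With the remaining probability $1-(M-1)\rho=\rho-\eta$, place it in a set $Q$.

Note that $1/(G\theta)=\La^2$, and that $|A\cap U\cap V_i|=(1-o(1))|V_i|$ for each large class. By Lemmas~\ref{lem:chernoff} and~\ref{lem:classes} and a union bound, the following hold with probability $1-o(1)$.
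\begin{enumerate}[(P1)]
\item Suppose that all outcomes before stage $\sigma$ are admissible, and let $j\in J_\sigma$. If $\sigma<M$, then the admissible vertices in each cell $X_{\sigma,g}$ have $p_j$-mass at least $(1-3\eps)\rho/G$. If $\sigma=M$, then $p_j(Q)\ge(1-3\eps)(\rho-\eta)$.
\item Each large class satisfies $|Q\cap V_i|\ge(\rho-2\eta)|V_i|$, and each of its vertices is close to at least three quarters of $Q\cap V_i$.
\end{enumerate}
We abort if either fails. For $\sigma=1,\dots,M-1$, we then proceed as follows.
\begin{enumerate}[1.]
\item Abort unless
\begin{equation}\label{eq:load}
\sum_{j\in J_\sigma}p_j(v)\le\frac{1+\eta/2}M\qquad\text{for all }v\in U.
\end{equation}
\item Put each $j\in J_\sigma$ into an independent uniform \emph{group} $g\in[G]$. Draw $s$ independent \emph{candidates} for $j$ from $p_j$, conditioned on being admissible and lying in $X_{\sigma,g}$. Abort if some vertex is drawn more than $s$ times in total.
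\item In each group, the candidates form a bipartite multigraph in which positions have degree $s$ and vertices have degree at most $s$. Decompose it into $s$ matchings, each of which covers all positions of the group. Select one uniformly, independently for each group, and place its vertices.
\end{enumerate}
The vertices placed are distinct and admissible.

Given~\eqref{eq:load}, Step~2 aborts with probability $o(1)$. Indeed, by~\eqref{eq:adm} and Lemma~\ref{lem:chernoff}$(i)$, with probability $1-o(1)$ the sum of $p_j(v)$ over each group is at most $(1+2\eps)(1+\eta/2)/(MG)$ for every $v$. By (P1), the expected number of draws of $v$ is then at most
\[
s\cdot\frac{(1+2\eps)(1+\eta/2)}{(1-3\eps)(1+\eta)}\le(1-\eta/4)s.
\]
For large $C$, the number of draws of $v$ exceeds $s$ with probability at most $n^{-3}$.

To handle Step~1, we compare the procedure with the $J$-process.

\begin{claim}\label{claim:spread}
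Let $\sigma\in[M]$, and let $S\subseteq J_1\cup\dots\cup J_{\sigma-1}$ be closed under taking ancestors, with $|S|\le Ms$. For any $y\in U^S$, the probability that the procedure completes the stages before $\sigma$ and places $y$ on $S$ is at most $(1+5\eps)^{|S|}$ times the probability that the $J$-process places $y$ on $S$.
\end{claim}
\begin{proof}
The assignment $y$ determines $p_j$ for every $j\in S$, and its probability in the $J$-process is $\prod_{j\in S}p_j(y_j)$. We may assume that $y$ is an injection into $A\cap U$.

Condition on the cells and on the history before a stage $\tau<\sigma$. For $j\in S\cap J_\tau$ to receive $y_j$, this vertex must lie in some cell $X_{\tau,g}$. By (P1), the probability that $j$ joins group $g$ and that a specified one of its candidates equals $y_j$ is at most $p_j(y_j)/((1-3\eps)\rho)$. These events are independent for different $j$.

There are $s^{|S\cap J_\tau|}$ ways to specify one candidate for each position. Given all the draws, the specified candidates are all selected with probability at most $s^{-r}$, where $r$ is the number of different cells that they occupy.

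Order $S$ arbitrarily. Put $\chi_j=0$ if $y_j$ is not in a cell of the stage of $j$. Otherwise put $\chi_j=s$ if its cell contains an earlier $y_{j'}$, and $\chi_j=1$ if not. Multiplying over the stages, the probability in question, given the cells, is at most
\[
\prod_{j\in S}\frac{p_j(y_j)\chi_j}{(1-3\eps)\rho}.
\]
Expose the cells of the $y_j$ in order. Each $\chi_j$ has conditional expectation at most $\rho(1+s|S|/G)=(1+o(1))\rho$, and the claim follows.
\end{proof}

Let $Y=\sum_{j\in J_\sigma}Y_j$, where each $Y_j\in[0,1]$ is a function of the outcomes at the ancestors of $j$. We bound its upper tail by a high moment, as in~\cite{JOR}. Given fewer than $s$ indices, at most $2Ms$ indices lie within distance $M$ of one of them. For every other index $j$, (R3) shows that $Y_j$ is independent of the given terms. Induction on the exponent therefore gives $\E_JY^s\le(\E_JY+2Ms)^s$.

In the procedure, put $Y=0$ if it aborts before stage $\sigma$. Each term of $Y^s$ depends on an ancestor-closed set of at most $Ms$ positions. So Claim~\ref{claim:spread} gives $\E Y^s\le(1+5\eps)^{Ms}\E_JY^s$. By Markov's inequality,
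\[
\Pr\bigl(Y>(1+5\eps)^{M+1}(\E_JY+2Ms)\bigr)\le(1+5\eps)^{-s}\le n^{-3}.
\]
Apply this with $Y_j=\theta^{-1}\min\{p_j(v),\theta\}$ for each $v$ and $\sigma$, and with the indicators of misses for each close pair. By~\eqref{eq:idealJ} and~\eqref{eq:adm}, with probability $1-o(1)$ all of the following hold:
\begin{itemize}
\item the procedure does not abort;
\item \eqref{eq:load} also holds for $\sigma=M$;
\item every close pair in a large class $V_i$ has at most $(1/M-\gamma+\eta)|V_i|$ misses.
\end{itemize}
Fix such an outcome.

\subsection{The last stage}
No edge contains two positions of $J_M$, so these positions can be filled independently. Small classes meet neither $U$ nor $A$. Fix a large class $V_i$. Let $J'$ be the set of $j\in J_M$ with $w_j\in V_i$, let $A'$ be the set of unused vertices of $A\cap V_i$, and put $Q':=Q\cap V_i\subseteq A'$. Since resampling preserves classes, $|J'|=|A'|$.

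Join $j\in J'$ to $v\in A'$ if $v$ forms a walk with the context of $j$. This is the case whenever $v$ fits that context or $p_j(v)>0$. It remains to find a perfect matching in this bipartite graph.

Summing~\eqref{eq:load} over $U\cap V_i$ gives $|J'|\le\rho|V_i|$. By (P2), $|A'\setminus Q'|\le2\eta|V_i|$. Also, the number of hits of each close pair is at least
\[
|Q'|-(1/M-\gamma+\eta)|V_i|\ge\gamma|V_i|/2.
\]
Give the pair $(j,u)\in J'\times Q'$ weight $p_j(u)/p_j(Q)$. Each position has total weight $1$. By~\eqref{eq:load} and (P1), each vertex has total weight at most $1+2M\eta$.

Suppose that some $S\subseteq J'$ has neighborhood $N(S)$ with $|N(S)|<|S|$. Take a vertex of $A'\setminus N(S)$. It is close to some vertex, so it has at least $\gamma|V_i|/2$ neighbors, all outside $S$. Hence
\[
|A'\setminus N(S)|>|J'\setminus S|\ge\gamma|V_i|/2>|A'\setminus Q'|.
\]
So $Y:=Q'\setminus N(S)$ is nonempty. Put $X:=Q'\cap N(S)$.

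At least half of the vertices of $X$ are close to a vertex of $Y$. If $|Y|>|Q'|/4$, then all of them are, by (P2). Otherwise $|X|\ge3|Q'|/4$, and we apply (P2) to a single vertex of $Y$.

If $u\in X$ is close to $v\in Y$, then all their hits lie outside $S$. By~\eqref{eq:hit}, $u$ receives weight at least $\gamma^2/2$ from positions outside $S$. All the weight of $S$ goes to $X$, so
\[
|S|\le(1+2M\eta-\gamma^2/4)|X|\le|X|\le|N(S)|,
\]
a contradiction. Hall's theorem gives the perfect matching, and Lemma~\ref{lem:cover} is proved.\qed

\section{Concluding remarks}\label{sec:remarks}

The two cases of Theorem~\ref{thm:main} differ only in the length $\ell$ of the connections, which enters through~\eqref{eq:gaps}. If Lemma~\ref{lem:connect} held for some $k\ge4$ with $D=\La^{32}$ and $\ell=O(\La^{15})$, our proof would give the bound $n/2+(\log n)^{32}$ for that $k$. A natural first question is the following. Is there $\ell(k)$ such that, whenever all codegrees exceed $n/2$, any two ends are joined by a walk of length $\ell(k)$ in any prescribed colors?

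Whether $n/2+C_k$ suffices remains open, even for graphs. Our argument loses logarithmic factors in the number of classes, in the splicing, and in the concentration estimates. Removing all of these losses seems to need further ideas.

\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BMPS} C.~Bowtell, P.~Morris, Y.~Pehova and K.~Staden. Universality for transversal Hamilton cycles. \emph{Bull. Lond. Math. Soc.} 57 (2025), 711--729.

\bibitem{CHWWY} Y.~Cheng, J.~Han, B.~Wang, G.~Wang and D.~Yang. Transversal Hamilton cycle in hypergraph systems. \emph{SIAM J. Discrete Math.} 39 (2025), 55--74.

\bibitem{CK} B.~Cuckler and J.~Kahn. Hamiltonian cycles in Dirac graphs. \emph{Combinatorica} 29 (2009), 299--326.

\bibitem{Deng} L.~Deng. Prescribed color patterns in tight Hamilton cycles and spanning trees. arXiv preprint, November 2026.

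\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)} 2 (1952), 69--81.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GGJKO} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus. Counting Hamilton cycles in Dirac hypergraphs. \emph{Combin. Probab. Comput.} 30 (2021), 631--653.

\bibitem{Han} J.~Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{JK} F.~Joos and J.~Kim. On a rainbow version of Dirac's theorem. \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.

\bibitem{KK} G.~Y. Katona and H.~A. Kierstead. Hamiltonian chains in hypergraphs. \emph{J. Graph Theory} 30 (1999), 205--212.

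\bibitem{KM} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.

\bibitem{RRRSS} C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht and E.~Szemer\'edi. Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs. \emph{Proc. Lond. Math. Soc.} 119 (2019), 409--439.

\bibitem{RRS06} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. An approximate Dirac-type theorem for $k$-uniform hypergraphs. \emph{Combinatorica} 28 (2008), 229--260.

\bibitem{RRS3} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. Dirac-type conditions for Hamiltonian paths and cycles in 3-uniform hypergraphs. \emph{Adv. Math.} 227 (2011), 1225--1299.

\bibitem{Zhang} L.-M. Zhang. A Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs. arXiv:2609.08613, 2026.

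\end{thebibliography}

\end{document}
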